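\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\UU}{\mathrm U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

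\title{Higher Gleason Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute, in every degree, the cyclic and Hochschild cohomology of the lattice of projections of $\CC^n$, with bounded Borel, continuous, smooth or polynomial cochains.
Below degree $n-1$, every cocycle is cohomologous to an alternating multilinear form; in degree one this is Gleason's theorem for Borel measures.
The range is sharp, and the cyclic Betti numbers in this range are, up to sign, coefficients of a power of the Euler product.
\end{abstract}

\tableofcontents

\section{Introduction}

A measure on the lattice $\cP_n$ of orthogonal projections of $\CC^n$ is a function $f$ such that $f(p+q)=f(p)+f(q)$ whenever $pq=0$.
Gleason's theorem \cite{Gle}, which underlies the Born rule of quantum mechanics, states that for $n\ge3$ every bounded measure is the restriction of a linear form on the matrix algebra $M_n$.
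Additivity is the first of a sequence of cocycle conditions.
Roumen \cite{Rou} used these to attach Hochschild and cyclic cohomology groups to every effect algebra, and in particular to $\cP_n$.
He related the first group to states, and gave K\"unneth and Mayer--Vietoris sequences suited to algebras pasted from finitely many Boolean ones.
Okay--Castillo--Stern \cite{OCS} extended the description of the first group to simplicial effects.
Generalizations of Gleason's theorem, such as that of Bunce--Wright \cite{BW}, enlarge the algebra but stay in degree one.
The higher cohomology of $\cP_n$ itself has remained open: as far as we know, no group of degree $2,\dots,n-1$ has been determined, for any class of cochains.

In this paper we determine all of these groups for regular cochains.
For a function $f$ of $k$ pairwise orthogonal projections, set
\begin{multline}\label{eq:delta}
\delta f(p_1,\dots,p_{k+1})=f(p_2,\dots,p_{k+1})+\sum_{i=1}^k(-1)^if(p_1,\dots,p_i+p_{i+1},\dots,p_{k+1})\\
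+(-1)^{k+1}f(p_1,\dots,p_k).
\end{multline}
Our main results are the following.

\begin{thmABC}[See Theorem~\ref{thm:HH}]\label{thmA}
Let $1\le k\le n-2$, and let $f$ be a bounded Borel function of $k$ pairwise orthogonal projections of $\CC^n$ with $\delta f=0$.
Then $f=\omega+\delta g$, where $\omega$ is an alternating $k$-linear form on $M_n$ and $g$ is bounded Borel.
The values of $\omega$ on orthogonal tuples are determined by $f$.
The same holds with ``continuous'', ``smooth'' or ``polynomial'' in place of ``bounded Borel''.
All four statements fail for $k=n-1$.
\end{thmABC}

For $k=1$ we have $\delta g=0$, and the condition on $n$ is Gleason's.
Theorem~\ref{thmA} follows from a computation of the cyclic cohomology.
Write $V_{[\alpha,\beta]}$ for the irreducible representation of $\UU(n)$ with highest weight $(\alpha_1,\alpha_2,\dots,0,\dots,-\beta_2,-\beta_1)$, and $\alpha'$ for the transpose of a partition $\alpha$.

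\begin{thmABC}[See Theorem~\ref{thm:HC}]\label{thmB}
For each of the four classes of cochains and $0\le k\le n-2$,
\[
\HC^k(\cP_n)\cong\bigoplus_{|\alpha|=k}V_{[\alpha,\alpha']},\qquad
\dim\HC^k(\cP_n)=(-1)^k\,[x^k]\prod_{m\ge1}(1-x^m)^{n^2-1}.
\]
The group $\HC^{n-1}(\cP_n)$ is an explicit infinite-dimensional space of functions on the flag manifold, and $\HC^k(\cP_n)=0$ for $k\ge n$.
\end{thmABC}

These are the modules that Kostant \cite{Kos65,Kos04} attached to the abelian subalgebras of $\fsl_n$, and the formula for their dimension is his.
The answer in this range does not depend on the class of cochains, because one contracting homotopy serves for all classes.
That homotopy also makes the result stable under perturbation.

\begin{thmABC}[See Theorem~\ref{thm:hodge} and Corollary~\ref{cor:stable}]\label{thmC}
In degrees $1\le k\le n-2$, the normalized cyclic complex of $\cP_n$ retracts onto its multilinear cocycles by homotopies given by convolution with finite measures on $\UU(n)$.
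In particular, every normalized cyclic $k$-cochain $f$ satisfies $\|f-\omega-\delta g\|_\infty\le c_n\|\delta f\|_\infty$ for some alternating form $\omega$ and some cochain $g$.
\end{thmABC}

Roumen allows arbitrary functions as cochains.
With that convention linearity fails already in degree one, since a measure can be composed with a discontinuous additive map.
We do not compute those larger groups.
We show only that they contain ours for $k\le n-2$, and that the cyclic ones vanish exactly for $k\ge n$ (Corollary~\ref{cor:arbitrary}).
We also assume measurability, which Gleason does not need in degree one.

Our main tool is Garland's method \cite{Gar}, in the form based on angles between spaces of fixed vectors.
This form is due to Dymara--Januszkiewicz \cite{DJ} and was developed by Kassabov \cite{Kas} and Oppenheim \cite{Opp}.
It gives vanishing theorems when the angles are large enough.
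Here they are exactly critical, and the cohomology is the case of equality.
Gleason's theorem is not used in the proof.

\subsection{Outline}

Section~\ref{sec:complex} recalls the cohomology of $\cP_n$ and rewrites it in terms of fixed vectors.
Section~\ref{sec:hodge} proves a Hodge decomposition.
Section~\ref{sec:harmonic} identifies the harmonic cochains and deduces the three theorems.
Section~\ref{sec:examples} spells out some small cases.

\subsection{Future Directions}

The first question is whether Theorem~\ref{thmA} holds for bounded cochains that are not measurable.
Our homotopy integrates over subgroups and says nothing about them.

The second is whether there is a higher Mackey--Gleason theorem for von Neumann algebras.
A bound on $c_n$ independent of $n$ would be a natural first step.

Finally, by \cite[Theorem~0.11]{Kos04}, the Betti numbers in Theorem~\ref{thmB} are also those of the Lie algebra $t\,\fsl_n[t]$.
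It would be good to have a direct comparison of the two complexes.

\subsection{Conventions}

\begin{enumerate}
\item We fix $n\ge3$ and write $G=\UU(n)$. Cochains are complex-valued; the real statements follow by taking real parts.
\item The letter $\cF$ denotes one of four classes of functions: bounded Borel, continuous, smooth or polynomial. On $G$ or a flag manifold, ``polynomial'' is equivalent to ``$G$-finite''.
\item A \emph{$k$-frame} is a $k$-tuple of pairwise orthogonal projections of rank one. For $X\in M_n$ we put $X^\circ=X-\tr(X)/n$. If $q$ is a projection, a function on projections $p\le q$ is \emph{traceless linear} if it is the restriction of a linear form on $qM_nq$ that vanishes at $q$.
\item A finite measure $\mu$ on $G$ acts on functions by $(\mu u)(g)=\int u(gh)\,d\mu(h)$. This preserves each class $\cF$, and gives a faithful $*$-representation of the convolution algebra on $L^2(G)$. Identities between measures may therefore be checked on $L^2(G)$.
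\item We use the following facts from \cite{GW}. The restriction of $V_\mu$ to $\UU(n-1)$ is the sum of the $V_\nu$ with $\mu_1\ge\nu_1\ge\mu_2\ge\dots\ge\nu_{n-1}\ge\mu_n$. If $|\alpha|=|\beta|=d$, the Casimir element $\sum E_{ij}E_{ji}$ acts on $V_{[\alpha,\beta]}$ by
\begin{equation}\label{eq:cas}
2\bigl(dn+c(\alpha)+c(\beta)\bigr),
\end{equation}
where $c(\alpha)$ is the sum of the contents $j-i$ of the boxes $(i,j)$ of $\alpha$. The functions on the Grassmannian $\Gr_a(\CC^m)$ decompose as the sum of the $V_{[\lambda,\lambda]}$, each once, where $\lambda$ has at most $\min(a,m-a)$ rows.
\end{enumerate}

\section{The complex encoding measures on projections}\label{sec:complex}

\subsection{Cyclic cohomology for quantum logicians}

We follow \cite{Rou}.
A \emph{test} of degree $k$ is a tuple $(p_0,\dots,p_k)$ of projections with sum $1$; it models a measurement with $k+1$ outcomes.
The tests of degree $k$ form a finite disjoint union of flag manifolds, and a \emph{$k$-cochain} is a function of class $\cF$ on this space.
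For $i<k$ the face $d_i$ adds $p_i$ and $p_{i+1}$, while $d_k(p_0,\dots,p_k)=(p_k+p_0,p_1,\dots,p_{k-1})$.
The coboundary is $\delta f=\sum_i(-1)^if\circ d_i$.
Forgetting $p_0$ turns it into \eqref{eq:delta}.
Its cohomology is the Hochschild cohomology $\HH^\bullet(\cP_n)$.

A cochain is \emph{cyclic} if $f(p_0,\dots,p_k)=(-1)^kf(p_k,p_0,\dots,p_{k-1})$.
The cyclic cochains form a subcomplex $C_\lambda$, with cohomology $\HC^\bullet(\cP_n)$.
Since the cochains form a cocyclic vector space in characteristic zero, there is Connes' exact sequence \cite[Chapter~2]{Lod}:
\begin{equation}\label{eq:connes}
\cdots\to\HC^k\to\HH^k\to\HC^{k-1}\to\HC^{k+1}\to\HH^{k+1}\to\cdots.
\end{equation}
A cyclic cochain is \emph{normalized} if it vanishes on all tests having a zero entry.
Let $\bar C\subset C_\lambda$ be the space of normalized cyclic cochains.
It is zero in degrees $k\ge n$.

\begin{lemma}\label{lem:normal}
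The space $\bar C$ is a subcomplex of $C_\lambda$, and the inclusion is a quasi-isomorphism.
This also holds for arbitrary cochains.
\end{lemma}

\begin{proof}
Let $f\in\bar C$, and consider a test with a zero entry.
The two faces which absorb that entry cancel in $\delta f$, by cyclicity, and the other faces still have a zero entry.
So $\bar C$ is a subcomplex.

Filter $C_\lambda$ by the subcomplexes of cochains vanishing on tests with fewer than $r$ nonzero entries.
This filtration is finite.
An element of the $r$-th quotient is determined by its values on the tests
\[
(q_1,0^{j_1},\dots,q_r,0^{j_r}),\qquad q_i\ne0,
\]
and only the faces which delete a zero contribute to its coboundary.
A run of $j>0$ zeros gives $j+1$ equal faces with alternating signs.
Hence, up to a shift, the quotient is the complex of $\ZZ/r$-invariants in $\cF(X_r)\otimes K^{\otimes r}$.
Here $X_r$ is the space of tests with $r$ entries, all nonzero, and
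\[
K=(\CC\xrightarrow{0}\CC\xrightarrow{\ \cong\ }\CC\xrightarrow{0}\CC\xrightarrow{\ \cong\ }\cdots).
\]
The cohomology of $K$ is $K^0$, and taking invariants is exact.
So the cohomology of the quotient is $\bar C^{r-1}$, which is the $r$-th quotient of $\bar C$.
\end{proof}

\subsection{Projections for homological algebraists}

The projections diagonal in a given orthonormal basis form a Boolean algebra, and $\cP_n$ is the union of these.
This suggests which cocycles to expect.
Let $A_k\subset\Lambda^k\fsl_n$ be the sum of the spaces $\Lambda^k\mathfrak h$, where $\mathfrak h$ runs over the $G$-conjugates of the traceless diagonal matrices.
It is spanned by the $a_1^\circ\wedge\dots\wedge a_k^\circ$, for $k$-frames $(a_1,\dots,a_k)$.
The span of the $p_1\wedge\dots\wedge p_k\in\Lambda^kM_n$, for pairwise orthogonal $p_i$, is
\[
\tilde A_k=A_k\oplus(1\wedge A_{k-1}).
\]
For an alternating $k$-linear form $\omega$ on $M_n$, put $f_\omega(p_0,\dots,p_k)=\omega(p_1,\dots,p_k)$.
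By \eqref{eq:delta}, this is a cocycle.
If $\omega$ factors through $M_n/\CC1\cong\fsl_n$, then $f_\omega$ is cyclic and normalized.

\begin{lemma}\label{lem:detect}
The map $\omega\mapsto f_\omega$ induces an injection $\tilde A_k^*\to\HH^k(\cP_n)$, even if arbitrary cochains are allowed.
\end{lemma}

\begin{proof}
Consider the functional $f\mapsto\sum_{\pi\in\mathbb S_k}\sgn(\pi)f(p_0,p_{\pi1},\dots,p_{\pi k})$.
It vanishes on coboundaries: each inner term of \eqref{eq:delta} is symmetric in two variables, and the two outer terms cancel.
Its value on $f_\omega$ is $k!\,\omega(p_1,\dots,p_k)$.
\end{proof}

\subsection{The complex $D$: definitions and basic properties}

Place the basis vectors $e_1,\dots,e_n$ on a circle, and regard $s\in\ZZ/n$ as the \emph{cut} between $e_s$ and $e_{s+1}$.
A nonempty set $S$ of cuts divides the basis into $|S|$ \emph{arcs}.
Let $L_S=\prod_B\UU(B)\subset G$, the product being over these arcs, and let $L_\emptyset=G$.
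The group $L_S$ is generated by the diagonal torus and the groups $\UU(\{e_j,e_{j+1}\})$, $j\notin S$.
Hence $L_S$ and $L_{S'}$ generate $L_{S\cap S'}$.
If $|W|\ge2$, then $L_S\subset L_W$ if and only if $S\supset W$.

\begin{definition}
Let $W\subset\ZZ/n$, and let $V$ be a unitary representation of $L_W$.
For $S\ne\emptyset$, let $P_S$ be the averaging operator over $L_S$ if $S\supset W$, and $P_S=0$ otherwise.
The space $D_W^k(V)$ consists of the alternating maps $\varphi:(\ZZ/n)^{k+1}\to V$ such that $\varphi(s_0,\dots,s_k)\in\im P_{\{s_0,\dots,s_k\}}$.
Its differential $d$ is the simplicial coboundary.
We write $D=D_\emptyset$, and define $D(\cF(G))$ in the same way, with $G$ acting by right translations.
\end{definition}

Let $f\in\bar C^k$.
For distinct cuts $s_0,\dots,s_k$ in cyclic order, let $q_i$ be the projection onto the arc from $s_{i-1}$ to $s_i$, with indices modulo $k+1$.
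Put
\[
(\iota f)(s_0,\dots,s_k)(g)=f(gq_0g^{-1},\dots,gq_kg^{-1}).
\]
Since $f$ is cyclic, this extends uniquely to an alternating map.
Let $\gamma\in G$ be the shift $e_i\mapsto e_{i+1}$, and define
\[
(\rho\varphi)(s_0,\dots,s_k)(g)=\varphi(s_0+1,\dots,s_k+1)(g\gamma^{-1}).
\]

\begin{lemma}\label{lem:iota}
The map $\iota$ is an isomorphism from $\bar C$ onto the subcomplex of $\rho$-invariants in $D(\cF(G))$.
\end{lemma}

\begin{proof}
Omitting the cut $s_i$ applies the face $d_i$ to the test $(q_0,\dots,q_k)$, so $\iota$ is a chain map.
Every test with nonzero entries has the form $(gq_0g^{-1},\dots,gq_kg^{-1})$.
The tuple of cuts is unique up to translation, and then $g$ is unique up to $L_S$.
Thus a $\rho$-invariant $\varphi$ defines a function on such tests, and this function is cyclic because $\varphi$ is alternating.
\end{proof}

\section{Proof of the Hodge decomposition}\label{sec:hodge}

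We first prove an inequality that involves only two adjacent entries of a test.
We then sum it to a Bochner formula on $L^2$.
Finally, we show that the Green operator is a matrix of measures, which lets us leave $L^2$.

\subsection{The local inequality}

Let $m\ge2$.
For $0<a<m$, let $K_a=\UU(a)\times\UU(m-a)$ and $w_a=E_{11}+\dots+E_{aa}-a/m\in\fsl_m$.
Put $y_a=\|w_a\|$ and $c_{ab}=\langle w_a,w_b\rangle/(y_ay_b)$.
For $a\le b$ we have $\langle w_a,w_b\rangle=a(m-b)/m$.
Therefore
\begin{equation}\label{eq:cos}
c_{ab}^2=\frac{a(m-b)}{b(m-a)}\quad(a\le b),\qquad\qquad\sum_bc_{ab}\,y_b=\frac m2\,y_a.
\end{equation}
The next lemma bounds the eigenvalues of the Radon transform between Grassmannians.
These are known \cite{Gri}, but the bound has a short direct proof.

\begin{lemma}\label{lem:angle}
Let $a<b$, let $V$ be a nontrivial irreducible representation of $\UU(m)$, and let $u_a\in V^{K_a}$ and $u_b\in V^{K_b}$ be unit vectors.
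Then $|\langle u_a,u_b\rangle|\le c_{ab}$, with equality only if $V=\fsl_m$.
\end{lemma}

\begin{proof}
We have $V=V_{[\lambda,\lambda]}$, where $\lambda$ has $\ell$ rows and $1\le\ell\le\min(a,m-b)$.
The spaces $V^{K_a}$ and $V^{K_b}$ are lines.
For a function $\Phi$ on $\Gr_a$, let $(R\Phi)(q)$ be the mean of $\Phi(p)$ over $p\le q$, where $q\in\Gr_b$.
Viewed on functions on $\UU(m)$, the operators $R$ and $R^*$ are the averages over $K_b$ and $K_a$.
So $R^*R$ acts on the $V$-component by $|\langle u_a,u_b\rangle|^2$.

The function
\[
\Phi(p)=\prod_{j\le\ell}\Bigl(\det\bigl(\langle pe_i,e_{m+1-i'}\rangle\bigr)_{i,i'\le j}\Bigr)^{\lambda_j-\lambda_{j+1}}
\]
is a highest weight vector of weight $[\lambda,\lambda]$ on both Grassmannians.
Hence $R\Phi=r\Phi$ and $R^*\Phi=r'\Phi$, with $rr'=|\langle u_a,u_b\rangle|^2$.

To compute $r$, let $q$ be the projection onto the span of the vectors $v_i=(e_i+e_{m+1-i})/\sqrt2$, $i\le\ell$, and of $b-\ell$ of the remaining basis vectors.
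For $p\le q$ we have $\langle pe_i,e_{m+1-i'}\rangle=\frac12Y_{ii'}$, where $Y_{ii'}=\langle pv_i,v_{i'}\rangle$.
The matrix $Y$ satisfies $0\le Y\le1$, and $Y=1$ when $p=q$.
So $r$ is the mean of a product of leading principal minors of $Y$.
By Hadamard's inequality, this product lies between $0$ and $Y_{11}$, whose mean is $a/b$.
If $\lambda\ne(1)$, the product is at most $Y_{11}^2$ or $Y_{11}Y_{22}$, and is almost surely less than $Y_{11}$.
Thus $0\le r\le a/b$, with $r=a/b$ only for $\lambda=(1)$.

Since $\Phi(1-p)=(-1)^{|\lambda|}\Phi(p)$, the same argument applied to complements gives $0\le r'\le(m-b)/(m-a)$.
Now use \eqref{eq:cos}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $V$ be a unitary representation of $\UU(m)$, let $Q$ be the projection onto its invariants, and let $x_a\in V^{K_a}$ for $0<a<m$.
Then
\[
\varepsilon:=\frac m2\sum_a\|x_a\|^2-\Bigl\|(1-Q)\sum_ax_a\Bigr\|^2\ge0.
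\]
For $m=2$, we have $\varepsilon=0$ if and only if $Qx_1=0$.
For $m\ge3$, we have $\varepsilon=0$ if and only if there is an equivariant linear map $\xi:\fsl_m\to V$ with $x_a=\xi(w_a)$ for all $a$.
In the latter case, if one $x_a$ vanishes then all do.
\end{lemma}

\begin{proof}
For $m=2$ we have $\varepsilon=\|Qx_1\|^2$.
Let $m\ge3$.
Since $\varepsilon$ is additive over orthogonal sums, we may assume that $V$ is irreducible.
If $V$ is trivial, then $\varepsilon=\frac m2\sum\|x_a\|^2$.
Otherwise put $t_a=\|x_a\|$.
By Lemma~\ref{lem:angle} and \eqref{eq:cos},
\[
\varepsilon\ge\frac m2\sum_at_a^2-\sum_{a,b}c_{ab}t_at_b=\sum_{a<b}c_{ab}\,y_ay_b\Bigl(\frac{t_a}{y_a}-\frac{t_b}{y_b}\Bigr)^2\ge0.
\]
Suppose that $\varepsilon=0$ and that some $x_a$ is nonzero.
Then the ratios $t_a/y_a$ are all equal, and $\operatorname{Re}\langle x_a,x_b\rangle=c_{ab}t_at_b$.
So $V=\fsl_m$, and $x_a=zw_a$ for one scalar $z$.
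Conversely, $x_a=zw_a$ gives $\varepsilon=0$ by \eqref{eq:cos}.
\end{proof}

\subsection{The Bochner formula}

Give $D_W^k(V)$ the norm $\|\varphi\|^2=\sum_S\|\varphi_S\|^2$, where $S$ runs over the sets of $k+1$ cuts, and put $\Delta=dd^*+d^*d$.
Fix $k\ge1$ and $\varphi\in D_W^k(V)$.
For a set $\sigma$ of $k$ cuts, ordered in any way, and for $j\notin\sigma$, write $x_j=\varphi(j,\sigma)$.
Then $d^*\varphi(\sigma)=P_\sigma\sum_jx_j$.
For an arc $B$ of $\sigma$, let $B^\circ$ be the set of its $|B|-1$ interior cuts, and put
\[
\varepsilon(\sigma,B)=\frac{|B|}2\sum_{j\in B^\circ}\|x_j\|^2-\Bigl\|(1-P_\sigma)\sum_{j\in B^\circ}x_j\Bigr\|^2.
\]

\begin{proposition}\label{prop:bochner}
We have $\langle\Delta\varphi,\varphi\rangle=\sum_{\sigma,B}\varepsilon(\sigma,B)$, and every term is nonnegative.
\end{proposition}

\begin{proof}
Let $\partial$ be the coboundary on all alternating maps to $V$.
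The Laplacian of the full simplex on $n$ vertices is multiplication by $n$, so $\|\partial\varphi\|^2+\|\partial^*\varphi\|^2=n\|\varphi\|^2$.
Since $d\varphi=\partial\varphi$ and $\partial^*\varphi(\sigma)=\sum_jx_j$, we get
\[
\|d\varphi\|^2+\|d^*\varphi\|^2=n\|\varphi\|^2-\sum_\sigma\Bigl\|(1-P_\sigma)\sum_jx_j\Bigr\|^2.
\]
For $j\in S$, the arc of $S\setminus\{j\}$ around $j$ is the union of the two arcs of $S$ adjacent to $j$.
As $j$ runs over $S$, the sizes of these arcs add up to $2n$.
Hence
\[
n\|\varphi\|^2=\sum_{\sigma,B}\frac{|B|}2\sum_{j\in B^\circ}\|x_j\|^2.
\]
It remains to show that different arcs of $\sigma$ contribute orthogonal vectors, and that each term is nonnegative.

Suppose that $\sigma\supset W$, and let $j\in B^\circ$.
The vector $x_j$ is fixed by $\UU(B')$ for every other arc $B'$.
So $P_\sigma x_j$ is its average over $\UU(B)$.
Thus $(1-P_\sigma)x_j$ is fixed by each $\UU(B')$ and is orthogonal to the $\UU(B)$-invariants.
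This gives the orthogonality.
Moreover, $\varepsilon(\sigma,B)$ is the quantity of Lemma~\ref{lem:local} for the group $\UU(B)$.

Suppose that $\sigma\not\supset W$.
Then $P_\sigma=0$, and at most one $x_j$ is nonzero.
The arc containing that cut $j$ has $\varepsilon(\sigma,B)=(|B|/2-1)\|x_j\|^2\ge0$.
\end{proof}

\begin{corollary}\label{cor:vanish}
If $W\ne\emptyset$ and $1\le k\le n-2$, then $\Delta$ is injective on $D_W^k(V)$.
\end{corollary}

\begin{proof}
If $\Delta\varphi=0$, then every $\varepsilon(\sigma,B)$ vanishes.
Suppose that $S'$ is obtained from $S$ by moving one cut to an adjacent free position.
The old and new positions are interior to the same arc of $\sigma=S\cap S'$, and this arc has size at least three.
In both cases of the previous proof, $\varphi_S=0$ then implies $\varphi_{S'}=0$.
Such moves connect all sets of $k+1$ cuts.
Since $k+1<n$, one of these sets does not contain $W$, and $\varphi$ vanishes there.
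\end{proof}

\begin{remark}
For $W=\{0\}$, the complex $D_W(\cF(G))$ is the bar complex of orthogonal addition: it consists of functions on tests with nonzero entries, with the last face omitted from $\delta$.
Corollary~\ref{cor:vanish}, applied to each isotypic component, shows that the polynomial bar complex has cohomology only in its top degree.
This is a Koszul property for the partial monoid $\cP_n$.
All the cohomology of lower degree in Theorem~\ref{thmB} comes from the last face.
\end{remark}

\subsection{The Green operator}

Let $\cL$ consist of the groups $L_S$ and the trivial group.
These groups are connected, and any family of them generates a member of $\cL$.
A \emph{word} is a convolution product $\mu_1*\dots*\mu_r$ with $\mu_i\in L^1(L_i)$ and $L_i\in\cL$, each $\mu_i$ being viewed as a measure on $G$.
For $H\in\cL$, let $\cI_H$ be the closed span, in total variation, of the words whose groups $L_i$ generate $H$.
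Let $\cB_H=\sum_{L\subset H}\cI_L$.

\begin{lemma}\label{lem:words}
The space $\cB_H$ is a closed unital $*$-algebra containing $L^1(H)$, and the following hold.
\begin{enumerate}
\item For $L\subset H$ in $\cL$, restriction of measures to $L$ is a $*$-homomorphism $r_L:\cB_H\to\cB_L$. The intersection of the kernels of the $r_L$, for $L\subsetneq H$, is $\cI_H$.
\item Any product of $\dim H$ elements of $\cI_H$ lies in $L^1(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A word is the image of an absolutely continuous measure under the multiplication map $L_1\times\dots\times L_r\to G$.
This map is real analytic with connected source.
If some $L_i$ is not contained in $L$, the preimage of $L$ is a proper analytic subset, and hence is null.
So elements of $\cI_{L'}$ are concentrated on $L'$, and restrict to zero on every $L\not\supset L'$.
The spaces $\cI_{L'}$ are therefore mutually singular, and their sum is closed and direct.
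The map $r_L$ is the projection onto the summands with $L'\subset L$.
Since $\cI_{L'}\cI_{L''}\subset\cI_{\langle L',L''\rangle}$, this proves (1).

Part (2) is a standard dimension argument.
For a sequence $w=(L_1,\dots,L_r)$ of subgroups of $H$, let $X_w$ be the Zariski closure of $L_1\cdots L_r$ in $H_\CC$.
It is irreducible.
Suppose that the groups of a second sequence $w'$ generate $H$.
Then $X_{ww'}\supset X_w$.
If equality holds, $X_w$ is stable under right multiplication by $H$, so $X_w=H_\CC$.
After $\dim H$ generating sequences we thus reach $H_\CC$.
The multiplication map to $H$ is then a submersion at some point, hence almost everywhere.
So it preserves absolute continuity.
\end{proof}

\begin{lemma}\label{lem:fredholm}
Let $x$ be a self-adjoint $N\times N$ matrix over $\cB_H$.
Suppose that $r_L(x)$ is injective on $L^2(L)^N$ for every $L\subsetneq H$ in $\cL$.
Then the projection $\Pi$ onto the kernel of $x$ in $L^2(H)^N$ is a matrix of measures with polynomial densities, and $x+\Pi$ is invertible over $\cB_H$.
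\end{lemma}

\begin{proof}
We induct on $H$; the trivial group is clear.
For $L\subsetneq H$, the induction hypothesis gives an inverse $y_L$ of $r_L(x)$ over $\cB_L$.
The entries of $1-y_Lx$ lie in the ideal $\ker r_L$.
By Lemma~\ref{lem:words}, the product of these matrices over all $L$, raised to the power $\dim H$, has entries in $L^1(H)$.
It has the form $\kappa=1-yx$.

Choose a matrix $\kappa_0$ with polynomial entries and $\|\kappa-\kappa_0\|<1$.
Choose a central idempotent $z$, a finite sum of normalized characters, with $z\kappa_0=\kappa_0$.
If $u=(1-\kappa+\kappa_0)^{-1}$, then $uyx=1-u\kappa_0$, so
\[
(1-z)\,uyx=1-z.
\]
Thus $x$ is left invertible on the factor cut out by $1-z$, and it is invertible there because it is self-adjoint.
The factor cut out by $z$ is a finite-dimensional $C^*$-algebra of polynomial matrices.
It contains the kernel projection $\Pi$ of $zx$, and $zx+\Pi$ is invertible in it.
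\end{proof}

\begin{theorem}\label{thm:hodge}
Let $1\le k\le n-2$.
The kernel of $\Delta$ on $D^k(L^2(G))$ is finite-dimensional and consists of polynomials.
The projection $\Pi$ onto it is a matrix of measures, and $\Pi d=0$.
There is a matrix of measures $\Gamma$ such that
\begin{equation}\label{eq:homotopy}
1=\Pi+d\,(d^*\Gamma)+(\Gamma d^*)\,d\quad\text{on }D^k(\cF(G)).
\end{equation}
In the top degree, $D^{n-1}(\cF(G))=\im d\oplus\ker d^*$.
All these operators commute with $\rho$.
\end{theorem}

\begin{proof}
Let $P$ be the diagonal matrix of the Haar measures of the groups $L_S$.
Then $d=\partial P$ and $d^*=P\partial^*$ are matrices over $\cB_G$.
So is $x=\Delta+1-P$, which we take in degree $k$.
Its restriction to the trivial group is $1$.
Its restriction to $L_W$, for $|W|\ge2$, is the operator $\Delta+1-P$ of the complex $D_W(L^2(L_W))$.
This operator is injective by Corollary~\ref{cor:vanish}.

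Lemma~\ref{lem:fredholm} now gives $\Pi$ and $\Gamma=(x+\Pi)^{-1}$.
The operators $P$, $dd^*$, $d^*d$ and $\rho$ commute with $x$ on $L^2$, and so with $\Pi$ and $\Gamma$.
We have $\Gamma\Pi=\Pi$, $d\Pi=0$ and $\Pi d=0$.
Expanding $P=\Gamma(x+\Pi)P$ gives \eqref{eq:homotopy} as an identity between measures, so it holds on every class $\cF$.

For the top degree, take $k=n-2$ and put $\Pi'=1-d\Gamma d^*$.
Applying $d$ to \eqref{eq:homotopy} gives $\Pi'd=0$.
Taking adjoints gives $d^*\Pi'=0$.
Hence $\Pi'$ is a projection onto $\ker d^*$ with kernel $\im d$.
\end{proof}

\section{Description of harmonic cochains}\label{sec:harmonic}

Call $f\in\bar C^k$ \emph{harmonic} if $\Delta\iota f=0$.
By Theorem~\ref{thm:hodge}, for $1\le k\le n-2$ every class in $\HC^k(\cP_n)$ has a unique harmonic representative, and this representative is polynomial.
We fix such a $k$, and show that the harmonic cochains are the multilinear ones.

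\begin{lemma}\label{lem:twoslot}
Let $f$ be harmonic.
Fix nonzero pairwise orthogonal projections $p_2,\dots,p_k$, and let $m$ be the rank of $q=1-p_2-\dots-p_k$.
The function $p\mapsto f(p,q-p,p_2,\dots,p_k)$ is traceless linear if $m\ge3$, and has mean zero on rank one projections if $m=2$.
By cyclicity, the same holds for any two adjacent entries.

Conversely, $f_\omega$ is harmonic for every alternating form $\omega$ on $M_n/\CC1$.
\end{lemma}

\begin{proof}
Choose cuts $\sigma=(s_1,\dots,s_k)$ in cyclic order and $g\in G$ which realize $(q,p_2,\dots,p_k)$.
Let $B$ be the arc corresponding to $q$.
By Proposition~\ref{prop:bochner}, $\varepsilon(\sigma,B)=0$, so we may apply Lemma~\ref{lem:local}.
This settles the case $m=2$.
For $m\ge3$ we get $x_a=\xi(w_a)$.
The image of $\xi$ is spanned by translates of $x_1$, and so consists of polynomials.
For $h\in\UU(B)$ we have $x_a(gh)=\xi(hw_ah^{-1})(g)$.
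The function in the statement is therefore
\[
p\longmapsto\xi\Bigl(g^{-1}\bigl(p-\tfrac{\tr p}{m}\,q\bigr)g\Bigr)(g),
\]
which is traceless linear.

For $f_\omega$ we have $x_a=\xi(w_a)$, where $\xi(X)(g)=-\omega(gXg^{-1},gq_2g^{-1},\dots,gq_kg^{-1})$.
So all the terms $\varepsilon(\sigma,B)$ vanish.
\end{proof}

\begin{definition}
Let $\cE_k(n)$ be the space of alternating polynomial functions $F$ on $k$-frames in $\CC^n$ such that $F(\,\cdot\,,a_2,\dots,a_k)$ is traceless linear on the rank one projections below $1-a_2-\dots-a_k$.
Let $\cE_0(n)=\CC$.
\end{definition}

\begin{lemma}\label{lem:frames}
For a harmonic cochain $f$, put $F(a_1,\dots,a_k)=f(r,a_1,\dots,a_k)$, where $r=1-\sum a_i$.
Then $f\mapsto F$ is an injection into $\cE_k(n)$.
\end{lemma}

\begin{proof}
Consider two adjacent entries whose ranks add up to $m\ge3$.
By Lemma~\ref{lem:twoslot}, exchanging them changes the sign of $f$.
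Moreover, if $f$ vanishes for one division of $m$ into two positive ranks, then it vanishes for all of them, since the projections of any one such rank span $M_m$.
These moves take any sequence of ranks to $(n-k,1,\dots,1)$.
So $F=0$ implies $f=0$.

Since $r$ has rank $n-k\ge2$, we can move it next to any $a_i$ at the cost of a sign.
Hence $F$ is traceless linear in each variable.

It remains to prove that $F$ is alternating.
Fix all the variables except two adjacent ones, and let $\Sigma(a,b)=F(a,b)+F(b,a)$.
Let $l_1,\dots,l_m$ be a maximal frame orthogonal to the fixed variables.
Tracelessness gives $\sum_{j\ne i}\Sigma(l_i,l_j)=0$ for every $i$.
Adding the equations for $i=1,2$ and subtracting those for $i\ge3$, we get
\[
2\,\Sigma(l_1,l_2)=\sum_{i,j\ge3,\ i\ne j}\Sigma(l_i,l_j).
\]
The right side does not change when $(l_1,l_2)$ rotates in its plane.
The left side has mean zero under these rotations, by Lemma~\ref{lem:twoslot}.
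So $\Sigma=0$.
\end{proof}

The next lemma starts from a Casimir eigenvalue, as does Kostant's description \cite{Kos65} of the span of the abelian subspaces.

\begin{lemma}\label{lem:constituents}
For $0\le k\le n-2$, every irreducible constituent of $\cE_k(n)$ is of the form $V_{[\alpha,\alpha']}$ with $|\alpha|=k$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear.
Let $k\ge1$ and $F\in\cE_k(n)$.
We first show that the Casimir element acts on $F$ by $2kn$.

Fix all the variables except two.
With the notation of the previous proof,
\[
F(l_1,l_2)=-\sum_{j\ge3}F(l_1,l_j).
\]
So, as $(l_1,l_2)$ rotates in its plane, $F$ is linear in $l_1$.
It is traceless linear there because it is alternating.

Now view $F$ as a function on $G$, by $g\mapsto F(gE_{11}g^{-1},\dots,gE_{kk}g^{-1})$.
Let $R=\{k+1,\dots,n\}$, and write $C_I=\sum_{i,j\in I}E_{ij}E_{ji}$, acting by right derivatives.
The operators $C_R$ and $E_{ii}$, $i\le k$, annihilate $F$.
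Traceless linearity says that $F$ transforms in the adjoint representation under each group $\UU(\{i\}\cup R)$ and each group $\UU(\{i,j\})$, for $i<j\le k$.
By \eqref{eq:cas}, the Casimir element of $\UU(m)$ acts on $\fsl_m$ by $2m$.
Hence
\[
C_{\{1,\dots,n\}}F=\sum_{i\le k}C_{\{i\}\cup R}F+\sum_{i<j\le k}C_{\{i,j\}}F=\Bigl(2k(n-k+1)+4\binom k2\Bigr)F=2kn\,F.
\]

We now induct on $k$.
Let $V_\mu\subset\cE_k(n)$.
Setting $a_k=E_{nn}$ gives a nonzero $\UU(n-1)$-map $V_\mu\to\cE_{k-1}(n-1)$.
So $\mu$ interlaces a weight $[\lambda,\lambda']$ of $\UU(n-1)$ with $|\lambda|=k-1$.
That weight has at most $k<n-1$ nonzero entries, so one of its entries is zero.
It follows that $\mu=[\alpha,\beta]$, where $\alpha/\lambda$ and $\beta/\lambda'$ are horizontal strips.
The center of $G$ acts trivially, so the two strips have the same size $j$.
Since $c(\lambda)+c(\lambda')=0$, formula \eqref{eq:cas} gives
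\begin{equation}\label{eq:strip}
(j-1)\,n+c(\alpha/\lambda)+c(\beta/\lambda')=0.
\end{equation}
Clearly $j\ne0$.

The boxes of $\alpha/\lambda$ lie in distinct columns.
A box in column $t$ has content $t-1-\lambda'_t$, which increases with $t$.
The same applies to $\beta/\lambda'$.
Also $\sum_{t\le j}(\lambda_t+\lambda_t')\le|\lambda|+j^2$, because the first $j$ rows and the first $j$ columns share at most $j^2$ boxes.
Therefore
\[
c(\alpha/\lambda)+c(\beta/\lambda')\ge j(j-1)-\sum_{t\le j}(\lambda_t+\lambda'_t)\ge-(j+k-1).
\]
If $j\ge2$, then $(j-1)n\ge(j-1)(k+2)\ge j+k$, which contradicts \eqref{eq:strip}.
So $j=1$, and the two added boxes have opposite contents.
The boxes that can be added to $\lambda$ have distinct contents.
Hence $\beta=\alpha'$.
\end{proof}

\begin{proposition}\label{prop:multilinear}
Every $F\in\cE_k(n)$ is the restriction of an alternating $k$-linear form on $M_n/\CC1$.
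Moreover,
\[
\cE_k(n)\cong A_k^*\cong\bigoplus_{|\alpha|=k}V_{[\alpha,\alpha']}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:constituents}, $F$ is a matrix coefficient of a sum of copies of $M_n^{\otimes k}$.
Averaging, we may take its vectors to be fixed by $L=\UU(1)^k\times\UU(n-k)$.
By Schur--Weyl duality, the commutant of $L$ in $M_n^{\otimes k}$ is spanned by the operators $\pi\circ(r_1\otimes\dots\otimes r_k)$, where $\pi\in\mathbb S_k$ and each $r_i$ is a block projection of $L$.
So $F$ is a polynomial of total degree at most $k$ in the entries of $a_1^\circ,\dots,a_k^\circ$.
Each monomial either omits one of the $a_i^\circ$ or is multilinear.

The restrictions of alternating forms on $M_n/\CC1$ make up a subspace of $\cE_k(n)$, isomorphic to $A_k^*$.
Suppose that $F$ is orthogonal to this subspace, for the invariant measure on frames.
Since $F$ is alternating, it is orthogonal to all multilinear monomials.
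Since $F$ has mean zero in each variable, it is orthogonal to all monomials that omit a variable.
Hence $F=0$.
This proves the first assertion.

By the skew Cauchy formula,
\[
\Lambda^kM_n=\bigoplus_{|\alpha|=k}S_\alpha\CC^n\otimes(S_{\alpha'}\CC^n)^*
\]
as a representation of $\mathrm{GL}_n\times\mathrm{GL}_n$.
A highest weight for $G$ in the summand $\alpha$ is both $\alpha$ plus a weight of the second factor, and a weight of the first factor plus $[\emptyset,\alpha']$.
So if its positive part has size $k$, it equals $[\alpha,\alpha']$, and this weight occurs once.
The dual of $V_{[\alpha,\alpha']}$ is $V_{[\alpha',\alpha]}$.
By Lemma~\ref{lem:constituents}, $A_k$ is thus the sum of some of the modules $V_{[\alpha,\alpha']}$, each taken once and lying in the summand $\alpha$.

To see that all of them occur, consider
\[
v=(E_{11}-E_{nn})\wedge\dots\wedge(E_{kk}-E_{nn})\in A_k.
\]
One of its weight components for $\mathrm{GL}_n\times\mathrm{GL}_n$ is $E_{11}\wedge\dots\wedge E_{kk}$.
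The orbit closure of this vector contains every wedge of $k$ matrices of rank one, so the vector generates $\Lambda^kM_n$.
It therefore has a nonzero component in every summand, and so does $v$.
\end{proof}

We can now read off the cohomology.

\begin{theorem}\label{thm:HC}
For each class $\cF$, the following hold.
\begin{enumerate}
\item For $0\le k\le n-2$, the map $\omega\mapsto f_\omega$ is an isomorphism $A_k^*\to\HC^k(\cP_n)$. This module is $\bigoplus_{|\alpha|=k}V_{[\alpha,\alpha']}$, and its dimension is $(-1)^k[x^k]\prod_{m\ge1}(1-x^m)^{n^2-1}$.
\item The group $\HC^{n-1}(\cP_n)$ is isomorphic to the space of cyclic functions of class $\cF$ on $n$-frames which have mean zero when two adjacent entries rotate in their plane. It is infinite-dimensional.
\item $\HC^k(\cP_n)=0$ for $k\ge n$.
\end{enumerate}
\end{theorem}

\begin{proof}
In degree zero, $\bar C^0=\CC$ and $\delta=0$.
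For $1\le k\le n-2$, Lemmas~\ref{lem:twoslot} and~\ref{lem:frames} and Proposition~\ref{prop:multilinear} show that the harmonic cochains are exactly the $f_\omega$.
The isomorphism follows from Lemmas~\ref{lem:normal} and~\ref{lem:iota} and Theorem~\ref{thm:hodge}.

For the dimension we use \cite[Theorem~0.11]{Kos04}.
For $\fsl_n$ and $k\le n$, it states that $(-1)^k[x^k]\prod(1-x^m)^{n^2-1}$ is the sum of the numbers $\dim V_{\mu(\mathfrak a)}$.
Here $\mathfrak a$ runs over the $k$-dimensional abelian ideals of the Borel subalgebra, and $\mu(\mathfrak a)$ is the sum of the roots of $\mathfrak a$.
For $k\le n-2$, these ideals are the Young diagrams $\alpha$ of size $k$ placed in the upper right corner of the matrix, and $\mu(\mathfrak a)=[\alpha,\alpha']$.

The space in (2) is $\ker d^*$ in the $\rho$-invariants, so the isomorphism is part of Theorem~\ref{thm:hodge}.
An alternating function on $n$-frames is a normalized cyclic cocycle.
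Antisymmetrization over $\mathbb S_n$ annihilates coboundaries, since each face adds two entries.
So the alternating functions inject into $\HC^{n-1}$.
They form an infinite-dimensional space, because $\mathbb S_n$ acts freely on the flag manifold and polynomials interpolate any values on a finite set.

Part (3) follows from Lemma~\ref{lem:normal}.
\end{proof}

\begin{theorem}\label{thm:HH}
For each class $\cF$ and $1\le k\le n-2$, the map $\tilde A_k^*\to\HH^k(\cP_n)$ is an isomorphism.
In every degree there is an exact sequence
\[
0\to\HC^k(\cP_n)\to\HH^k(\cP_n)\to\HC^{k-1}(\cP_n)\to0.
\]
In particular, $\HH^{n-1}(\cP_n)$ is infinite-dimensional.
\end{theorem}

\begin{proof}
For $1\le k\le n-2$, Lemma~\ref{lem:detect}, the sequence \eqref{eq:connes} and Theorem~\ref{thm:HC} give
\[
\dim\tilde A_k\le\dim\HH^k\le\dim\HC^k+\dim\HC^{k-1}=\dim\tilde A_k.
\]
So the map is an isomorphism, and $\HH^k\to\HC^{k-1}$ is onto.
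Hence the map $\HC^{k-1}\to\HC^{k+1}$ vanishes for $k\le n-2$.
For larger $k$ its target is zero.
\end{proof}

This proves Theorems~\ref{thmA} and~\ref{thmB}.
The following corollary completes Theorem~\ref{thmC}.

\begin{corollary}\label{cor:stable}
There is a constant $c_n$ with the following property.
For $1\le k\le n-2$ and $f\in\bar C^k$, there are an alternating form $\omega$ and $g\in\bar C^{k-1}$ such that
\[
\|g\|_\infty\le c_n\|f\|_\infty,\qquad\|f-f_\omega-\delta g\|_\infty\le c_n\|\delta f\|_\infty.
\]
\end{corollary}

\begin{proof}
Take $\iota f_\omega=\Pi\,\iota f$ and $\iota g=d^*\Gamma\,\iota f$ in \eqref{eq:homotopy}.
Finite measures act boundedly for the supremum norm.
\end{proof}

\begin{corollary}\label{cor:arbitrary}
For $k\le n-2$, the groups $\HC^k(\cP_n)$ and $\HH^k(\cP_n)$ inject into Roumen's groups defined with arbitrary cochains.
The cyclic group defined with arbitrary cochains is nonzero if and only if $0\le k\le n-1$.
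\end{corollary}

\begin{proof}
Lemmas~\ref{lem:normal} and~\ref{lem:detect} hold for arbitrary cochains.
So does the antisymmetrization argument in the proof of Theorem~\ref{thm:HC}(2).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Dimensions two and three}

The case $n=2$, excluded so far, follows directly from Lemma~\ref{lem:normal}.
The normalized complex consists of the constants in degree zero and the odd functions on the sphere $\Gr_1(\CC^2)$ in degree one, and $\delta=0$.
So the familiar failure of Gleason's theorem in dimension two is an instance of the top-degree behaviour in Theorem~\ref{thmB}.

For $n=3$, we find $\HC^1(\cP_3)\cong\fsl_3$, of dimension $8$.
The group $\HC^2(\cP_3)$ is infinite-dimensional.

\subsection{Cocycles of degree two}

Let $n\ge4$.
By Theorem~\ref{thmA}, every bounded Borel solution of
\[
f(q,r)-f(p+q,r)+f(p,q+r)-f(p,q)=0
\]
on pairwise orthogonal projections has the form
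\[
f(p,q)=g(p)+g(q)-g(p+q)+\sum_i\bigl(\tr(X_ip)\tr(Y_iq)-\tr(Y_ip)\tr(X_iq)\bigr),
\]
with $g$ bounded Borel and $X_i,Y_i\in M_n$.
In particular, every symmetric solution is a coboundary.
The cyclic group is $V_{[(2),(1,1)]}\oplus V_{[(1,1),(2)]}$, of dimension $(n^2-1)(n^2-4)/2$.
This is less than $\dim\Lambda^2\fsl_n$ by $n^2-1$, which accounts for the forms $\tr(X[p,q])$: they vanish on orthogonal pairs.

\subsection{The lattice of projections of $\CC^5$}

For $n=5$, the exponent in Theorem~\ref{thmB} is $24$.
As Kostant observed for his modules \cite{Kos04}, the dimensions are then values of Ramanujan's function $\tau$.
We obtain
\[
\dim\HC^k(\cP_5)=|\tau(k+1)|=1,\ 24,\ 252,\ 1472\qquad(k=0,1,2,3).
\]
The group $\HC^4(\cP_5)$ is infinite-dimensional, and the higher groups vanish.

\begin{thebibliography}{Kos65}
\bibitem[BW92]{BW} L.~J. Bunce and J.~D.~M. Wright. The Mackey--Gleason problem. \emph{Bull. Amer. Math. Soc.} 26 (1992), 288--293.
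\bibitem[DJ02]{DJ} J.~Dymara and T.~Januszkiewicz. Cohomology of buildings and their automorphism groups. \emph{Invent. Math.} 150 (2002), 579--627.
\bibitem[Gar73]{Gar} H.~Garland. $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups. \emph{Ann. of Math.} 97 (1973), 375--423.
\bibitem[Gle57]{Gle} A.~M. Gleason. Measures on the closed subspaces of a Hilbert space. \emph{J. Math. Mech.} 6 (1957), 885--893.
\bibitem[GW09]{GW} R.~Goodman and N.~R. Wallach. \emph{Symmetry, Representations, and Invariants}. Springer, 2009.
\bibitem[Gri86]{Gri} E.~L. Grinberg. Radon transforms on higher Grassmannians. \emph{J. Differential Geom.} 24 (1986), 53--68.
\bibitem[Kas11]{Kas} M.~Kassabov. Subspace arrangements and property T. \emph{Groups Geom. Dyn.} 5 (2011), 445--477.
\bibitem[Kos65]{Kos65} B.~Kostant. Eigenvalues of a Laplacian and commutative Lie subalgebras. \emph{Topology} 3, suppl.~2 (1965), 147--159.
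\bibitem[Kos04]{Kos04} B.~Kostant. Powers of the Euler product and commutative subalgebras of a Lie algebra. \emph{Invent. Math.} 158 (2004), 181--226. arXiv:math/0309232.
\bibitem[Lod98]{Lod} J.-L. Loday. \emph{Cyclic Homology}. 2nd ed., Springer, 1998.
\bibitem[OCS25]{OCS} C.~Okay, V.~Castillo and W.~H. Stern. Simplicial effects and weakly associative partial groups. arXiv:2502.05958.
\bibitem[Opp17]{Opp} I.~Oppenheim. Vanishing of cohomology with coefficients in representations in Banach spaces of groups acting on buildings. \emph{Comment. Math. Helv.} 92 (2017), 389--428.
\bibitem[Rou17]{Rou} F.~Roumen. Cohomology of effect algebras. \emph{Electron. Proc. Theor. Comput. Sci.} 236 (2017). arXiv:1602.00567.
\end{thebibliography}

\end{document}
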